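\documentclass{amsart}

\usepackage{amssymb,amsfonts,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bz}{\bar\zeta}
\newcommand{\pt}{\mathbf{p}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title{Einstein metrics with cone singularities in codimension two have constant cone angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

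\begin{document}

\begin{abstract}
We prove that the cone angle of an Einstein metric cannot vary along a connected singular submanifold of codimension two, which answers a question of Atiyah and LeBrun. The result holds in every dimension and for all angles, and the metric is only assumed to be conical in the $C^0$ sense. It extends to square integrable Ricci curvature under a mild pointwise bound, and the exponent two is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a smooth manifold of dimension $n=m+2\geq 3$, let $\Sigma\subset M$ be a connected, properly embedded submanifold of codimension two, and let $g$ be a smooth Riemannian metric on $M\setminus\Sigma$. Take coordinates $(re^{\ii\theta},y)$ on $\R^2\times\R^m$. The flat cone of total angle $2\pi\beta$ is
$$ g_\beta = dr^2+\beta^2r^2d\theta^2+|dy|^2 . $$

Now let $\beta:\Sigma\to(0,\infty)$ be a continuous function. We say that $g$ has \emph{cone angle $2\pi\beta$ along $\Sigma$} if, for every $\pt\in\Sigma$ and every $\epsilon>0$, there is a chart centred at $\pt$ in which $\Sigma=\{r=0\}$ and
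\begin{equation}\label{DEF}
|g-g_{\beta(\pt)}|_{g_{\beta(\pt)}}\leq\epsilon .
\end{equation}
Here a chart is a homeomorphism which is a diffeomorphism away from $\Sigma$, and it may depend on $\epsilon$. The definition covers every metric of the form
$$ dr^2+\beta(y)^2r^2\left(d\theta+u_i(y)dy^i\right)^2+\gamma_{ij}(y)dy^idy^j+o(1) \qquad \mbox{as } r\to0 $$
with continuous $\beta$, $u_i$ and $\gamma_{ij}$. It asks nothing of the derivatives of $g$. We prove the following.

\begin{theorem}\label{thm}
Let $g$ have cone angle $2\pi\beta$ along $\Sigma$. Suppose that every point of $\Sigma$ has a neighbourhood $V$ such that
\begin{itemize}
\item
\begin{equation}\label{L2}
\int_{V\setminus\Sigma}|\Ric(g)|^2\,dV_g<\infty ,
\end{equation}
\item
\begin{equation}\label{PW}
|\Ric(g)|\leq C\,\dist_g(\cdot,\Sigma)^{a-2}
\end{equation}
on $V\setminus\Sigma$, for some constants $a>0$ and $C>0$.
\end{itemize}
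Then $\beta$ is constant.
\end{theorem}

The volume of $g$ is locally finite, so both conditions hold when the Ricci curvature is bounded.

\begin{corollary}\label{cor}
If $g$ is Einstein and has cone angle $2\pi\beta$ along $\Sigma$, then $\beta$ is constant.
\end{corollary}

Atiyah and LeBrun asked, in the introduction to \cite{AL}, whether there are Einstein metrics whose cone angle varies along $\Sigma$. Corollary \ref{cor} says that there are none. The closest earlier result is due to de Borbon \cite{dB2}, who answered the question for K\"ahler metrics and showed that \eqref{L2} is the sharp condition in that setting. His proof rests on the expression of the Ricci form through $\log\det g$, which has no Riemannian counterpart. In general relativity there are related results for cosmic strings with bounded curvature, see Vickers \cite{Vickers}. We add three comments on the hypotheses.

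\begin{enumerate}
\item For smooth $\beta(y)$, the metric $dr^2+\beta(y)^2r^2d\theta^2+|dy|^2$ has $\Ric(\partial_r,\partial_i)=-r^{-1}\partial_i\log\beta$, as noted in \cite{dB2}, and $|\Ric|\leq C/r$. It satisfies \eqref{PW} and its Ricci curvature is in $L^p$ for every $p<2$. So the exponent in \eqref{L2} cannot be lowered. Nor can Ricci curvature be replaced by scalar curvature, in view of the scalar-flat examples of Oliveira and Sena-Dias \cite{OS}.

\item That computation settles the question when $g$ differs from such a model by $O(r^{1+\epsilon})$ with derivatives. This is too much to ask in general, because the linearised Einstein equation on $g_\beta$ has non-trivial solutions of size $r^{1/\beta}$. Under \eqref{DEF} one can expect no better bound than $o(r^{-2})$ for the curvature of an Einstein metric, and this hides a term of order $1/r$.

\item The result of \cite{dB2} assumes only uniform equivalence to a model, in holomorphic coordinates, and it does not need \eqref{PW}. For K\"ahler metrics, therefore, neither theorem contains the other. We do not know whether \eqref{PW} can be dropped from Theorem \ref{thm}.
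\end{enumerate}

The existence theory for Einstein metrics with cone singularities \cite{Donaldson}, \cite{JMR} and the topological obstructions of \cite{AL} all take the angle to be constant. By Corollary \ref{cor}, no Einstein metrics are lost in doing so.

\subsection*{Outline of the proof and organisation of the paper}
It is enough to work near a point where $\beta$ is not an integer. We cover the complement of $\Sigma$ by rings whose size is comparable to their distance $r$ from $\Sigma$. On each ring we approximate $g$, up to a diffeomorphism, by a model metric which is independent of $y$. Every model has a cone angle, and the angles on adjacent rings differ at most by a multiple of the scale invariant error $e$. The aim is to prove that $e$ is smaller than $r$ in an $L^2$ sense.

Section \ref{MODELS} introduces the models. When $\beta>1$ the flat cones are not enough, and we include the terms of order $r^{k/\beta}$ for $k<\beta$. Section \ref{LINEAR} contains the linear theory. Its main result is Proposition \ref{LIOUVILLE}, a Liouville theorem for the linearised Einstein equation. We prove it from the Bianchi identities, so that no gauge has to be fixed at the singular set. The idea that one extreme component of the curvature determines the others is familiar from black hole perturbations \cite{Wald}. In Section \ref{EXCESS} we define $e$ and study its blow-up limits. Deriving estimates from a Liouville theorem by rescaling is a standard technique; see Simon \cite{Simon} and, for cone singularities, Section 4.2 of \cite{dB1} and \cite{dBE}.

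The a priori estimates are in Section \ref{APRIORI}. We first show that $e\leq Cr^\alpha$ for some $\alpha>0$. The difficulty is that the linearised equation has solutions $(\log r)\,a_{ij}dy^idy^j$, tangent to Levi-Civita's Ricci-flat metrics, for which the error is the same at all scales. We exclude them by following a flux through about $1/e$ scales, after which it would contradict \eqref{DEF}. We then improve the H\"older bound to $\int e^2r^{-3}\,dr\,dy<\infty$. This forces the angle to be constant, in the manner of Brezis \cite{Brezis}. Theorem \ref{thm} is proved in Subsection \ref{PFTHM}.

\section{Model metrics}\label{MODELS}

Until Subsection \ref{PFTHM}, \emph{$\beta$ is a fixed positive number which is not an integer}. We also fix $q>n$. Norms and covariant derivatives are those of $g_\beta$ unless we say otherwise.

\subsection{Flat cones}
Let $\HH=\{(r,y):r>0,\ y\in\R^m\}$ be the upper half space. We put
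$$ o=(1,0),\qquad d\mu=r^{-1}dr\,dy,\qquad Q_R=\{r\leq R,\ |y|\leq R\}\subset\HH . $$
The smooth part of the cone is $N=S^1\times\HH$. A \emph{block} is a set $S^1\times V'$ with $V'$ open, convex and relatively compact in $\HH$. The hyperbolic ball $B_R(x)\subset\HH$ is also a Euclidean ball, so $U_R(x)=S^1\times B_R(x)$ is a block. We omit the centre when $x=o$. For $x=(r_x,y_x)\in\HH$ and a symmetric $2$-tensor $h$, set
$$ A_x(r,\theta,y)=(r_xr,\ \theta,\ y_x+r_xy),\qquad h_x=r_x^{-2}A_x^*h . $$
Then $A_x(U_R)=U_R(x)$ and $(g_\beta)_x=g_\beta$.

We write $\sigma=dr^2+\beta^2r^2d\theta^2$ and $e_\theta=(\beta r)^{-1}\partial_\theta$. Tensor indices $i,j,k,l$ refer to $y$. The multivalued function $\zeta=re^{\ii\beta\theta}$ is a flat coordinate, $\sigma=|d\zeta|^2$, and $z=\zeta^{1/\beta}=r^{1/\beta}e^{\ii\theta}$ is single valued. The linearised curvature at $g_\beta$ is
$$ \Rm'(h)_{abcd}=\tfrac12\left(\nabla_a\nabla_dh_{bc}+\nabla_b\nabla_ch_{ad}-\nabla_a\nabla_ch_{bd}-\nabla_b\nabla_dh_{ac}\right), $$
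and $\Ric'(h)$ is its trace over $a,c$. Let $\fk$ be the span of $\partial_\theta$ and the infinitesimal rigid motions of $\R^m$. For $K\in\fk$ the field $\theta K$ is multivalued, but $\Lie_{\theta K}g_\beta=2\,d\theta\cdot K^\flat$ is a tensor on $N$.

\begin{lemma}\label{FLAT}
The Killing fields on a block are the elements of $\fk$. If $K\in\fk$ and $\Lie_{\theta K}g_\beta=\Lie_Xg_\beta$ on a block, for a single valued $X$, then $K=0$. Every $h\in W^{1,2}_{loc}(N)$ with $\Rm'(h)=0$ has the form $\Lie_Xg_\beta+\Lie_{\theta K}g_\beta$ with $X\in W^{2,2}_{loc}(N)$ and $K\in\fk$.
\end{lemma}

\begin{proof}
The Killing fields on the universal cover form the Lie algebra $\mathfrak e$ of rigid motions of $\R^n$. The deck transformation $\mathsf T$ acts on it through a rotation of angle $2\pi\beta\notin2\pi\mathbb Z$. So $\ker(\mathsf T-1)=\fk$ and $\mathfrak e=\fk\oplus(\mathsf T-1)\mathfrak e$. If $\theta K-X$ is a Killing field, then $2\pi K\in(\mathsf T-1)\mathfrak e$, so $K=0$.

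If $\Rm'(h)=0$, two applications of the Poincar\'e lemma give $h=\Lie_{\tilde X}g_\beta$ on the universal cover. The field $(\mathsf T-1)\tilde X$ is Killing. Write it as $2\pi K+(\mathsf T-1)K'$ with $K\in\fk$ and $K'\in\mathfrak e$, and take $X=\tilde X-K'-\theta K$.
\end{proof}

\subsection{Polynomial perturbations}
Let $D$ be either $0$ or $\lfloor\beta\rfloor$. By a polynomial we mean a polynomial in $z$ and $\bar z$. Let $\cP$ be the finite dimensional space of triples $\tau=(c,\varphi,\eta)$, where
\begin{itemize}
\item $c\in\R$;
\item $\varphi$ is a real polynomial of degree at most $D$ which is divisible by $z\bar z$;
\item $\eta$ is a symmetric $m\times m$ matrix of real polynomials of degree at most $D$, with $\eta(0)=0$.
\end{itemize}
The corresponding \emph{model} is
\begin{equation}\label{GTAU}
g^\tau=(1+\varphi)\left(dr^2+(\beta+c)^2r^2d\theta^2\right)+(\delta_{ij}+\eta_{ij})dy^idy^j ,
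\end{equation}
with $\varphi$ and $\eta$ evaluated at $r^{1/(\beta+c)}e^{\ii\theta}$. It is a metric on a given block when $\tau$ is small. For $D=0$ the models are the flat cones. The operations $h\mapsto h_x$, and the isometries generated by $\fk$, take models to models and do not change $c$.

The derivative of \eqref{GTAU} at $\tau=0$ is
$$ P_\tau=2\beta c\,r^2d\theta^2+\varphi\sigma+\eta_{ij}dy^idy^j . $$
Up to symmetries, the only components of $\Rm'(P_\tau)$ are the sectional curvature $-\frac12\Delta\varphi$ of the $\zeta$-plane and $\Rm'(P_\tau)(\cdot,\partial_i,\cdot,\partial_j)=-\frac12\nabla^2\eta_{ij}$. Hence
\begin{equation}\label{RICP}
\Ric'(P_\tau)=-\tfrac12\left((\Delta\varphi)\sigma+\nabla^2\tr\eta+(\Delta\eta_{ij})dy^idy^j\right).
\end{equation}
We also have
\begin{equation}\label{MONO}
r^2\Delta(z^j\bar z^k)=\frac{4jk}{\beta^2}z^j\bar z^k,\qquad \zeta^2\partial_\zeta^2(z^j\bar z^k)=\frac j\beta\left(\frac j\beta-1\right)z^j\bar z^k .
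\end{equation}
As $\beta$ is not an integer, the last coefficient is non-zero for $j\geq1$. In particular $\Rm'(P_\tau)=0$ only when $\varphi=0$ and $\eta=0$.

Let $\cF$ be the space of real tensors
$$ r^{-2}\left(f_0\,\sigma+\re\left(f_1\,(dr+\ii\beta r\,d\theta)^2\right)+f_{ij}dy^idy^j\right), $$
where $f_0,f_1,f_{ij}$ are polynomials of any degree, $f_1(0)=0$, and $f_0,f_{ij}$ are divisible by $z\bar z$. By \eqref{RICP} and \eqref{MONO}, $\Ric'(P_\tau)\in\cF$.

\begin{lemma}\label{POLY}
(a) The tensor $(1+\varphi)^2\det(1+\eta)^2\Ric(g^\tau)$ lies in the space $\cF$ defined with $\beta+c$ in place of $\beta$. Its degree is bounded in terms of $D$ and $m$.

(b) If $F\in\cF$ has degree at most $D$ and $\dv F=\frac12d\tr F$, then $F=\Ric'(P_\tau)$ for some $\tau\in\cP$.
\end{lemma}

\begin{proof}
Write $g^\tau=\hat\sigma+\gamma_{ij}dy^idy^j$. The Ricci tensor has no mixed components, and its two diagonal blocks are
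$$ \Ric(\hat\sigma)-\tfrac12\tr(\gamma^{-1}\hat\nabla^2\gamma)+\tfrac14\tr(\gamma^{-1}d\gamma\otimes\gamma^{-1}d\gamma), $$
$$ -\tfrac12\hat\Delta\gamma+\tfrac12\langle d\gamma,\gamma^{-1}d\gamma\rangle_{\hat\sigma}-\tfrac14\langle\tr(\gamma^{-1}d\gamma),d\gamma\rangle_{\hat\sigma}. $$
Express these in the conformal coordinate $\log z$. Each term of the second block, and of the trace of the first, involves one derivative $z\partial_z$ and one derivative $\bar z\partial_{\bar z}$ of a polynomial. Each term of the $(2,0)$ part of the first block involves a derivative $z\partial_z$. Clearing denominators gives (a).

For (b), solve $\Delta\eta_{ij}=-2F_{ij}$ by \eqref{MONO}. After subtracting the corresponding tensor \eqref{RICP}, which also satisfies the Bianchi identity, we may assume that $f_{ij}=0$. The Bianchi identity then says that $f_1$ is holomorphic. By \eqref{MONO} the trace-free part of $F$ is $-\frac12\nabla^2f$ for a harmonic polynomial $f$ with $f(0)=0$, and we remove it with $\eta_{ij}=f\delta_{ij}/m$. The remaining term is removed with $\varphi$. None of these steps raises the degree.
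\end{proof}

\subsection{Choice of coordinates}
We call a smooth metric $g$ \emph{$\epsilon$-flat on} a set $\Omega\subset\HH$ if, for each $x\in\Omega$, it is defined on $U_1(x)$ and $\|g_x-g_\beta\|_{W^{1,q}(U_1)}\leq\epsilon$.

\begin{lemma}\label{COORD}
For every $\epsilon>0$ there is $\epsilon'>0$ with the following property. If $|g-g_\beta|\leq\epsilon'$ and $r^2|\Ric(g)|\leq\epsilon'$ on $S^1\times Q_1$, then there is a smooth embedding $\Psi:S^1\times Q_{1/2}\to S^1\times Q_1$, moving points by at most $\epsilon r$, such that $\Psi^*g$ is $\epsilon$-flat on $Q_{1/8}$.
\end{lemma}

\begin{proof}
Anderson \cite[Theorem 3.2]{Anderson} proved that bounded Ricci curvature and almost Euclidean volume of balls give a lower bound for the $C^{1,\alpha}$ harmonic radius. With the resulting compactness this has the following consequence. If a metric on the Euclidean unit ball is $C^0$-close to the Euclidean metric and has small Ricci curvature, then there is an embedding of the half ball, $C^0$-close to the identity, which carries it to a metric $C^1$-close to the Euclidean one.

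Cover $S^1\times Q_{3/4}$ by balls whose radius is a small fixed multiple of $r$, so that the concentric balls of ten times the radius have bounded overlap. On the larger balls we obtain embeddings $F_k$ into $N$ which move points by $o(1)r$, with $(F_k)_*g-g_\beta=o(1)$ in the scale invariant $C^1$ norm. Here $o(1)\to0$ as $\epsilon'\to0$, uniformly in $k$. By the transformation rule for Christoffel symbols, each $F_k\circ F_l^{-1}$ is $o(1)$-close to the identity in the scale invariant $C^2$ norm.

Pull back standard cut-off functions by the $F_k$ to form a partition of unity $\chi_k$, and set $F=\sum\chi_kF_k$ in the coordinates $(r,\theta,y)$. Then each $F\circ F_k^{-1}$ is $C^2$-close to the identity. Thus $F$ is injective on balls of a fixed relative size, and it is injective globally because it moves points by $o(1)r$. Its image contains $S^1\times Q_{1/2}$, and we take $\Psi=F^{-1}$.
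\end{proof}

\section{Linear analysis}\label{LINEAR}

\subsection{Estimates modulo the models}
Let $p\in\{2,q\}$ and let $V$ be a block. For a vector field $X\in W^{2,p}(V)$ and $\tau\in\cP$ we write
$$ \xi=(X,\tau),\qquad \|\xi\|_{2,p}=\|X\|_{W^{2,p}(V)}+|\tau|,\qquad \Lambda\xi=\Lie_Xg_\beta+P_\tau . $$
Let $\cT=\cT(V)\subset W^{1,p}(V)$ be the image of $\Lambda$. We denote by $[h]_V$ the distance from $h$ to $\cT$ in $W^{1,p}(V)$.

\begin{lemma}\label{KORN}
(a) If $X$ is $L^2(V)$-orthogonal to $\fk$, then $\|\xi\|_{2,p}\leq C_V\|\Lambda\xi\|_{W^{1,p}(V)}$. In particular $\cT$ is closed.

(b) Suppose that finitely many blocks $\tilde V_k$ cover the closure of $V$, and put $V_k=V\cap\tilde V_k$. Then $[h]_V\leq C\sum_k[h]_{V_k}$, with $C$ depending on the cover.

(c) For $h\in W^{1,p}(U_2)$ we have $[h]_{U_1}\leq C\left(\|\Ric'(h)\|_{W^{-1,p}(U_2)}+\|h\|_{L^p(U_2)}\right)$.
\end{lemma}

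\begin{proof}
(a) This is a form of Korn's inequality. Since $\nabla^2X$ is a linear combination of components of $\nabla\Lie_Xg_\beta$, we have
$$ \|\xi\|_{2,p}\leq C\left(\|\Lambda\xi\|_{W^{1,p}}+\|X\|_{W^{1,p}}+|\tau|\right). $$
By Rellich's theorem it is enough to show that $\ker\Lambda=\fk$. If $\Lambda\xi=0$, then $\Rm'(P_\tau)=0$, so $\varphi$ and $\eta$ vanish and $P_\tau=(c/\beta)\Lie_{\theta\partial_\theta}g_\beta$. Lemma \ref{FLAT} gives $c=0$ and $X\in\fk$.

(b) Let $\delta=\sum[h]_{V_k}$ and choose $\xi_k=(X_k,\tau_k)$ with $\|h-\Lambda\xi_k\|_{W^{1,p}(V_k)}\leq2\delta$. On each non-empty $V_k\cap V_l$, part (a) gives $K_{kl}\in\fk$ with $\|X_k-X_l-K_{kl}\|_{W^{2,p}}+|\tau_k-\tau_l|\leq C\delta$. So the \v Cech coboundary of $(K_{kl})$ is $O(\delta)$. We have a convex cover of a convex subset of $\HH$, whose nerve is contractible. Therefore $K_{kl}=K_k-K_l+O(\delta)$ for some $K_k\in\fk$. Patch the fields $X_k-K_k$ with a partition of unity and take $\tau=\tau_1$.

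(c) Solve $\Delta X^\flat=\dv h-\frac12d\tr h$ on $U_2$ with zero boundary values. Then $X\in W^{2,p}$ and $\|X\|_{W^{1,p}}\leq C\|h\|_{L^p}$. The tensor $h'=h-\Lie_Xg_\beta$ satisfies $\dv h'=\frac12d\tr h'$, so $\Delta h'=-2\Ric'(h)$. The interior estimate for the Laplacian now bounds $\|h'\|_{W^{1,p}(U_1)}$.
\end{proof}

\subsection{A Liouville theorem}
Fix a number $b$ with
\begin{equation}\label{BRANGE}
0<b<\min\{(D+1)/\beta,\ 2\} .
\end{equation}
Since $D\leq\beta$ we also have $b<1+1/\beta$. Define the weight
$$ w_0(r,y)=(1+r)^{-m}\left(1+\frac{|y|}{1+r}\right)^{-m-3}. $$
Fix $\psi\in C_c^\infty((0,1))$ with $\psi\geq0$ and $\int\psi=1$. Given a test function $\chi(y)$ and a function $f$ on $N$, put
$$ \langle f\rangle_t=\int_N\psi(-\log r-t)\,\chi(y)\,f\,d\theta\,d\mu . $$
This is an average of $f$ at distance about $e^{-t}$ from the singular set.

\begin{proposition}\label{LIOUVILLE}
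Let $L\in W^{1,2}_{loc}(N)$ be a symmetric tensor with $\Ric'(L)\in\cF$. Put $W=\Rm'(L)$ and $d(x)=[L_x]_{U_1}$, with $p=2$. Assume that
\begin{equation}\label{GROWTH}
\int_{\lambda/2<r<2\lambda}d^2\,w_0\,d\mu\leq C\max(1,\lambda)^{2b}\qquad\mbox{for all }\lambda>0 .
\end{equation}
Assume also one of the following:
\begin{itemize}
\item the left side of \eqref{GROWTH} tends to zero as $\lambda\to0$;
\item for all $i,j$ and all non-negative $\chi\in C_c^\infty(\R^m)$,
\begin{equation}\label{NOLOG}
\lim_{t\to\infty}\left\langle r^2\,W(\partial_r+\ii e_\theta,\partial_i,\partial_r+\ii e_\theta,\partial_j)\right\rangle_t=0 .
\end{equation}
\end{itemize}
Then $L=\Lie_Xg_\beta+P_\tau$ for some vector field $X$ and some $\tau\in\cP$.
\end{proposition}

\begin{proof}
Subtracting a tensor $P_\tau$ does not change $d$. It also preserves \eqref{NOLOG}, because $r^2|\Rm'(P_\tau)|\to0$ as $r\to0$.

\emph{Step 1: reduction to $\Ric'(L)=0$.} Split $\Ric'(L)=\sum F_k$ according to the degree of the polynomials. Then $\Ric'(L_x)=\sum r_x^{k/\beta}F_k$ lies within $Cd(x)$, in $W^{-1,2}(U_1)$, of an element of $\cF$ of degree at most $D$. By \eqref{GROWTH} there are points with $r_x\to\infty$ and $d(x)\leq Cr_x^b$. So $F_k=0$ for $k>D$. By Lemma \ref{POLY}(b) we can subtract some $P_\tau$ and assume that $\Ric'(L)=0$. Now $W$ is trace-free and satisfies both Bianchi identities. Hence $\Delta W=0$ and $W$ is smooth.

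\emph{Step 2: bounds for the Fourier modes.} For each $x$ there is $\tau$ with $\|\Rm'(L_x-P_\tau)\|_{W^{-1,2}(U_1)}\leq Cd(x)$. Then $\Ric'(P_\tau)=O(d(x))$, and since $\cP$ is finite dimensional we may take $\Ric'(P_\tau)=0$. By \eqref{RICP} this implies that $\eta$ is harmonic and $\varphi=0$. Interior estimates for harmonic tensors give
\begin{equation}\label{POINTWISE}
r^2|W-W^{(x)}|+r^3|\partial_yW|\leq Cd(x)\qquad\mbox{on }U_{1/2}(x),
\end{equation}
where $W^{(x)}$ is the linearised curvature of a tensor $\re\sum_{k=1}^Dz^ka^k_{ij}dy^idy^j$ with constant coefficients.

Expand $W=\sum_{k\in\mathbb Z}W^k$, where the components of $W^k$ in the frame $\partial_r,e_\theta,\partial_i$ are proportional to $e^{\ii k\theta}$. Each $W^k$ is trace-free and satisfies the Bianchi identities, and $W^{-k}$ is the conjugate of $W^k$. Fix $k\geq0$ and put $\nu=k/\beta$.

We use the locally parallel frame $\partial_\zeta,\partial_{\bz},\partial_i$. The \emph{spin} $s\in\{-2,\ldots,2\}$ of a component is the number of its indices $\zeta$ minus the number of its indices $\bz$. A component of $W^k$ of spin $s$ is a harmonic function of the form $u(r,y)e^{\ii(\nu-s)\beta\theta}$. The tensors $W^{(x)}$ contribute only when $s=2$ and $1\leq k\leq D$. In all other cases, averaging \eqref{POINTWISE} over $x$ and using \eqref{GROWTH}, we get
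\begin{equation}\label{U1}
r^4\int_{\R^m}|u(r,y)|^2w_0(r,y)\,dy\leq C\max(1,r)^{2b},
\end{equation}
\begin{equation}\label{U2}
|u(r,y)|\leq Cr^{b-2}\qquad\mbox{for }r\geq\max(1,|y|).
\end{equation}
In every case $|\partial_yu|\leq Cr^{b-3}$ on the region in \eqref{U2}.

\emph{Step 3: spin $-2$.} Let $u$ come from $W^k_{\bz i\bz j}$. We claim that
\begin{equation}\label{U3}
\lim_{t\to\infty}\langle r^{\nu+2}u\rangle_t=0\qquad\mbox{for every Schwartz function }\chi .
\end{equation}
For $\nu>0$ this follows from \eqref{U1}. Let $\nu=0$. Under the first alternative the left side of \eqref{U1} tends to zero with $r$. Under the second, \eqref{U3} is \eqref{NOLOG}, extended to Schwartz functions by linearity and \eqref{U1}.

The Fourier transform of $u$ in $y$ is a tempered distribution $\hat u(r,\hat y)$ which solves the modified Bessel equation of order $\nu+2$ in the variable $r|\hat y|$. Thus on $\{\hat y\neq0\}$ we have
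$$ \hat u=c_1(\hat y)I_{\nu+2}(r|\hat y|)+c_2(\hat y)K_{\nu+2}(r|\hat y|) $$
for some distributions $c_1,c_2$. Let $\phi\in C_c^\infty(\R^m\setminus\{0\})$. As $r\to\infty$ the test functions $\phi/I_{\nu+2}(r|\hat y|)$ decay exponentially with all their derivatives, while the bound \eqref{U1} is polynomial in $r$. Pairing with them gives $c_1=0$. As $r\to0$, the distribution $r^{\nu+2}\hat u$ then converges on $\{\hat y\neq0\}$ to a non-zero multiple of $|\hat y|^{-\nu-2}c_2$. So $c_2=0$ by \eqref{U3}.

It follows that $u$ is a polynomial in $y$, of degree at most one by \eqref{U1}. Its equation now gives $u=u_+(y)r^{\nu+2}+u_-(y)r^{-\nu-2}$. Finally $u_+=0$ by \eqref{U2} and $u_-=0$ by \eqref{U3}.

\emph{Step 4: the other spins.} We drop the superscript $k$ from components. A component killed by $\partial_{\bz}$ has the form $a(y)\zeta^{\nu-s}$. If it satisfies \eqref{U2}, it vanishes as soon as $\nu-s>b-2$. The second Bianchi identity gives
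\begin{equation}\label{BIANCHI}
\partial_{\bz}W_{ijcd}=-\partial_iW_{j\bz cd}-\partial_jW_{\bz icd},
\end{equation}
and the trace condition reads
\begin{equation}\label{TRACE}
2W_{\zeta c\bz d}+2W_{\bz c\zeta d}+\sum_lW_{lcld}=0 .
\end{equation}
The components on the right of \eqref{BIANCHI} have spin one less than $W_{ijcd}$, so we can proceed by increasing spin.
\begin{itemize}
\item $s=-1$. By \eqref{BIANCHI} and Step 3, $W_{ij\bz l}=0$. Then $W_{\zeta\bz\bz j}=0$ by \eqref{TRACE}.
\item $s=0$. By \eqref{BIANCHI} and $b<2$, the purely tangential components and $W_{ij\zeta\bz}$ vanish. The matrix $W_{\bz i\zeta j}$ is then skew by \eqref{TRACE} and symmetric by the first Bianchi identity, so it is zero. By \eqref{TRACE}, $W_{\zeta\bz\zeta\bz}=0$.
\end{itemize}
Since $W^0$ is real, this proves that $W^0=0$. Let $k\geq1$, so that $b<1+\nu$.
\begin{itemize}
\item $s=1$. By \eqref{BIANCHI}, $W_{ij\zeta l}=0$. Then $W_{\zeta\bz\zeta j}=0$ by \eqref{TRACE}.
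\item $s=2$. We have $\partial_{\bz}W_{\zeta i\zeta j}=-\partial_\zeta W_{i\bz\zeta j}-\partial_iW_{\bz\zeta\zeta j}=0$, so $W_{\zeta i\zeta j}=a_{ij}(y)\zeta^{\nu-2}$. If $k>D$, then $\nu>b$ and $a_{ij}=0$. If $k\leq D$, then $|\partial_ya_{ij}|\leq Cr^{b-1-\nu}$ for all large $r$, so $a_{ij}$ is constant.
\end{itemize}
By \eqref{MONO} we conclude that $W=\Rm'(P_\tau)$ for some $\tau\in\cP$.

\emph{Step 5: monodromy.} By Lemma \ref{FLAT}, after changing $c$, we can write $L=\Lie_Xg_\beta+P_\tau+\Lie_{\theta K}g_\beta$ with $K=(\mathsf Ay+\mathsf v)\cdot\partial_y$ and $\mathsf A$ skew. As in the proof of Lemma \ref{KORN}(a), the last term lies in $\cT(U_1)$ only when $K=0$. Passing to $L_x$ replaces $(\mathsf A,\mathsf v)$ by $(\mathsf A,(\mathsf Ay_x+\mathsf v)/r_x)$. Hence $d(x)\geq C^{-1}|\mathsf Ay_x+\mathsf v|/r_x$, and letting $\lambda\to0$ in \eqref{GROWTH} gives $K=0$.
\end{proof}

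\section{The excess}\label{EXCESS}

\subsection{The best model}
Let $V$ be a block and let $\xi=(X,\tau)$ be small in $\|\cdot\|_{2,q}$. Put $\Phi_X=\mathrm{id}+X$ in the coordinates $(r,\theta,y)$, and
$$ G(\xi)=\Phi_X^*g^\tau . $$
As $W^{1,q}$ is a Banach algebra, $G$ is a smooth map into $W^{1,q}(V)$. We have $G(0)=g_\beta$ and $dG_0=\Lambda$.

For $1<s\leq q$, Sobolev's inequality gives $\|fh\|_{L^s}\leq C\|f\|_{L^q}\|h\|_{W^{1,s}}$. In particular $W^{1,q}$ acts on $W^{1,p}$ by multiplication. If $\|\xi\|_{2,q}\leq\epsilon$, the coefficients of the first order operator $dG_\xi-\Lambda$ are $O(\epsilon)$ in $W^{1,q}$. So for two such $\xi,\xi'$,
\begin{equation}\label{NL1}
\|G(\xi)-G(\xi')-\Lambda(\xi-\xi')\|_{W^{1,p}}\leq C_V\,\epsilon\,\|\xi-\xi'\|_{2,p}.
\end{equation}
Similarly, if $g$ and $g'$ are $\epsilon$-close to $g_\beta$ in $W^{1,q}(V)$, then
\begin{equation}\label{NL2}
\|\Ric(g)-\Ric(g')-\Ric'(g-g')\|_{W^{-1,p}}\leq C_V\,\epsilon\,\|g-g'\|_{W^{1,p}} .
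\end{equation}
To see this, write $\Ric=\nabla\Gamma+\Gamma*\Gamma$ with $\Gamma=g^{-1}*\nabla g$, and use the product estimate with $s=p$ and, on the test function, with $s=p/(p-1)$. The same bound holds for $\Rm$. The curvature of $G(\xi)$ is the pull-back of that of $g^\tau$, by smooth approximation of $X$.

\begin{lemma}\label{COMPARE}
Let $\|\xi\|_{2,q},\|\xi'\|_{2,q}\leq\epsilon$, with $\epsilon$ small depending on $V$, and put $\delta=\|G(\xi)-G(\xi')\|_{W^{1,p}(V)}$. There is an isometry $\iota\in\exp\fk$ such that
$$ \|\Phi_X-\iota\circ\Phi_{X'}\|_{W^{2,p}}+|c-c'|\leq C_V\,\delta . $$
Moreover $[G(\xi)-G(\xi')]_V\leq C_V\,\epsilon\,\delta$.
\end{lemma}

\begin{proof}
For $\iota$ near the identity define $\xi''$ by $\Phi_{X''}=\iota\circ\Phi_{X'}$ and $\iota^*g^{\tau''}=g^{\tau'}$. Then $G(\xi'')=G(\xi')$ and $c''=c'$. By the inverse function theorem on $\fk$ we can choose $\iota$, within $C\epsilon$ of the identity, so that $X-X''$ is orthogonal to $\fk$. Lemma \ref{KORN}(a) and \eqref{NL1} give $\|\xi-\xi''\|_{2,p}\leq C\delta$. The last assertion follows from \eqref{NL1}.
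\end{proof}

For a tensor $h$ on $U_R$, let $\Pi h$ be the unique $\xi=(X,\tau)$, with $X$ orthogonal to $\fk$, which minimises $\|h-\Lambda\xi\|_{L^2(U_R)}$. It exists by the classical Korn inequality. The field $X$ solves the traction problem of linear elasticity: $\Lie_Xg_\beta$ and $h-P_\tau$ have the same divergence, and the same contraction with the normal on the smooth boundary of $U_R$. This boundary problem is elliptic, and the $L^p$ estimates of \cite{ADN} give
$$ \|\Pi h\|_{2,p}\leq C_R\|h\|_{W^{1,p}(U_R)}\qquad\mbox{for }p=2,q . $$
Clearly $\Pi\Lambda\xi=\xi$ when $X$ is orthogonal to $\fk$.

Let $g$ be $\epsilon$-close to $g_\beta$ in $W^{1,q}(U_R)$, with $\epsilon$ small. By the inverse function theorem there is a unique small $\xi$, with $X$ orthogonal to $\fk$, such that $\Pi G(\xi)=\Pi g$. It depends continuously on $g$, and $\|\xi\|_{2,q}\leq C_R\epsilon$. We call $G(\xi)$ the \emph{best model} for $g$ on $U_R$ and put $h_R(g)=g-G(\xi)$. The bounded operator $1-\Lambda\Pi$ kills $\cT$ and fixes $h_R(g)$, so
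\begin{equation}\label{BEST}
\|h_R(g)\|_{W^{1,p}(U_R)}\leq C_R\,[h_R(g)]_{U_R}.
\end{equation}

If $g$ is $\epsilon$-flat on $\Omega$, its \emph{excess} is the continuous function
$$ e(x)=\|h_1(g_x)\|_{W^{1,p}(U_1)},\qquad x\in\Omega . $$
It depends on the choice of $D$ and $p$, and $e\leq C\epsilon$.

\begin{lemma}\label{LOCAL}
Let $R\geq2$ and let $g$ be $\epsilon$-flat on $B_{R+1}$, with $\epsilon$ small depending on $R$. Put $h=h_R(g)$ and $\|h\|=\|h\|_{W^{1,p}(U_R)}$. Then
\begin{equation}\label{LOC1}
\|h\|^2\leq C_R\int_{B_{R+1}}e^2\,d\mu .
\end{equation}
For $x\in B_{R-1}$, with $C$ independent of $R$,
\begin{equation}\label{LOC2}
[h_x]_{U_1}\leq2e(x)+C_R\,\epsilon\|h\|,\qquad e(x)\leq C[h_x]_{U_1}+C_R\,\epsilon\|h\| .
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in B_{R+1}$ and carry the best model for $g_x$ from $U_1$ to $U_1(x)$. The result has the form $G(\xi')$ with $\|\xi'\|_{2,q}\leq C_R\epsilon$, and $h'=g-G(\xi')$ satisfies $h'_x=h_1(g_x)$. On a block $V\subset U_R\cap U_1(x)$, Lemma \ref{COMPARE} gives
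\begin{equation}\label{LOC3}
[h-h']_V\leq C_{R,V}\,\epsilon\left(\|h\|+e(x)\right).
\end{equation}
Cover $\overline B_R$ by finitely many balls $B_{1/2}(x_k)$ with $x_k\in B_R$, and put $V_k=U_R\cap U_{1/2}(x_k)$. Then $[h]_{V_k}\leq C_R(e(x)+\epsilon\|h\|)$ for every $x\in B_{1/2}(x_k)$. Average over $x$, apply Lemma \ref{KORN}(b) and \eqref{BEST}, and absorb the term $\epsilon\|h\|$. This proves \eqref{LOC1}.

For $x\in B_{R-1}$ we rescale by $A_x$ and obtain \eqref{LOC3} for $h_x-h'_x$ on $U_1$. By \eqref{BEST} we have $[h'_x]_{U_1}\leq e(x)\leq C[h'_x]_{U_1}$, and \eqref{LOC2} follows.
\end{proof}

\subsection{Blow-up limits}

\begin{proposition}\label{BLOWUP}
Let $g_i$ be $\epsilon_i$-flat on $B_{R_i}$, where $\epsilon_i\to0$ and $R_i\to\infty$. Let $e_i$ be the excess of $g_i$ and suppose that $E_i=e_i(o)>0$. Assume that $e_i/E_i$ is bounded in $L^2_{loc}(\HH)$ and that $\Ric(g_i)/E_i\to0$ in $L^p_{loc}(N)$. Then, after passing to a subsequence, there is $L\in W^{1,p}_{loc}(N)$ such that
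\begin{itemize}
\item $\Ric'(L)\in\cF$;
\item $[L_x]_{U_1}\leq2\liminf e_i(x)/E_i$ for all $x\in\HH$;
\item $L$ is not of the form $\Lie_Xg_\beta+P_\tau$.
\end{itemize}
If $D=0$, then $\Ric'(L)=0$ and $\Rm(g_i)/E_i\to\Rm'(L)$ weakly in $W^{-1,p}_{loc}$.
\end{proposition}

\begin{proof}
By \eqref{LOC1} and a diagonal argument, $h_R(g_i)/E_i$ converges weakly in $W^{1,p}(U_R)$ to some $L^R$, for each integer $R\geq2$. The first inequality in \eqref{LOC2} and weak lower semicontinuity give the second property for $L^R$ on $B_{R-1}$.

Fix $R$ and let $G(\xi_i)=\Phi_i^*g^{\tau_i}$ be the best model for $g_i$ on $U_R$. By \eqref{NL2},
\begin{equation}\label{RICLIM}
\Ric'\left(h_R(g_i)/E_i\right)+\Ric(G(\xi_i))/E_i\to0\qquad\mbox{in }W^{-1,p}(U_R).
\end{equation}
Let $N_i$ be the norm of the vector of coefficients of the polynomials which Lemma \ref{POLY}(a) attaches to $\tau_i$. We have $\tau_i\to0$ and $\Phi_i\to\mathrm{id}$ in $C^1$. Hence, along any subsequence with $N_i\neq0$, the tensors $\Ric(G(\xi_i))/N_i$ subconverge uniformly to a non-zero element of $\cF$. By \eqref{RICLIM} the ratio $N_i/E_i$ must be bounded. So $\Ric(G(\xi_i))/E_i$ subconverges uniformly to an element of $\cF$. This shows that $\Ric'(L^R)\in\cF$, and that $\Ric'(h_R(g_i)/E_i)$ converges to it strongly in $W^{-1,p}$.

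By Lemma \ref{KORN}(c) and Rellich's theorem, $[h_R(g_i)/E_i-L^R]_{U_1}\to0$. The second inequality in \eqref{LOC2}, at $x=o$, then gives $[L^R]_{U_1}\geq1/C$.

Lemma \ref{COMPARE} shows that $L^{R+1}-L^R\in\cT(U_R)$. Vector fields extend from $U_R$ to $U_{R+1}$, so we can successively change each $L^{R+1}$ by an element of $\cT(U_{R+1})$ to make it agree with $L^R$ on $U_R$. This defines $L$ and preserves the properties above. Elements of $\cF$ are real analytic, so $\Ric'(L)$ is a single element of $\cF$. If $L=\Lie_Xg_\beta+P_\tau$, then $\nabla^2X\in L^p_{loc}$ and $[L]_{U_1}=0$, which we have excluded. When $D=0$ the models are flat, and the last assertion follows from \eqref{NL2}.
\end{proof}

\section{A priori estimates}\label{APRIORI}

\subsection{H\"older estimate}
In this subsection $D=0$ and $p=q$, so the excess measures the distance to the flat cones.

\begin{proposition}\label{HOLDER}
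Given $a>0$ there are $\epsilon>0$ and $\alpha\in(0,1)$ with the following property. If $g$ is $\epsilon$-flat on $Q_{1/8}$ and $r^{2-a}|\Ric(g)|$ is bounded on $S^1\times Q_{1/8}$, then $r^{-\alpha}e$ is bounded on $Q_{1/16}$.
\end{proposition}

The main work is to verify \eqref{NOLOG} for the blow-up limits.

\begin{lemma}\label{FLUX}
In the situation of Proposition \ref{BLOWUP}, assume that $g_i$ is $\epsilon_i$-flat on $Q_{R_i}$. Assume that on this region $e_i\leq2E_i$ and $|\Ric(g_i)|\leq f_ir^{a-2}$, where $f_i/E_i\to0$. Then $W=\Rm'(L)$ satisfies \eqref{NOLOG}.
\end{lemma}

\begin{proof}
We drop the index of the sequence and note that $E\to0$. Fix $\chi\geq0$, a number $\lambda_0\geq1$ such that $\chi$ is supported in $\{|y|<\lambda_0\}$, and a unit vector $\omega\in\R^m$. Estimates in Sobolev or $C^k$ norms are scale invariant: they hold on blocks of bounded hyperbolic size, after pulling back by $A_x$. They are uniform in the block, and $o(1)$ refers to the limit along the sequence.

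\emph{Step 1: local coordinates.} Fix a large number $R_0$. For $x$ in a fixed box, the best model for $g_x$ on $U_{R_0}$ gives coordinates $(\rho_x,\vartheta_x,Y_x)$ on $U_{R_0}(x)$. They are $o(1)$-close to $(r,\theta,y)$ in the scale invariant $W^{2,q}$ norm. By \eqref{LOC1},
$$ g=d\rho_x^2+\beta_x^2\rho_x^2d\vartheta_x^2+|dY_x|^2+O(E)\qquad\mbox{in }W^{1,q}, $$
where $\beta_x$ is a constant. Let $x'\in B_{R_0/2}(x)$. By Lemma \ref{COMPARE}, the coordinates of $x$ and $x'$ differ on $U_{R_0/2}(x)$ by a rotation in $\vartheta$ and a rigid motion in $Y$, up to a scale invariant error $O(E)$ in $W^{2,q}$.

Patch the functions $-\log\rho_x$, for $x$ in a hyperbolic net, with a partition of unity. We get a function $\ell$ with $\ell=-\log\rho_x+O(E)$ in $W^{2,q}$ near each $x$. In particular $\ell=-\log r+o(1)$ in $C^1$. Since $\log\rho_x$ is harmonic on the flat cone,
\begin{equation}\label{ELL}
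r^2\Delta_g\ell=O(E)\qquad\mbox{in }L^q .
\end{equation}

\emph{Step 2: an almost linear function.} We construct a function $v$ on the region $|y|<\lambda_0$, $e^{-2-1/E}<r<1/2$, such that $v-\omega\cdot y\to0$ uniformly and, with derivatives taken with respect to $g$,
\begin{equation}\label{V1}
r\nabla^2v=O(E)\ \mbox{ in }L^q,\qquad r|\langle\nabla v,\nabla\ell\rangle|\leq CE,\qquad \left||\nabla v|^2-1\right|\leq CE(1+|\log r|).
\end{equation}

Put $\lambda_j=2^{-j}\lambda_0$ and $\Omega_j=\{\lambda_j/4<r<4\lambda_j,\ |y|<\lambda_0+30\lambda_j\}\subset N$. We define $v_j$ on $\Omega_j$ by induction. Start with $v_0=\omega\cdot Y_x$ for $x=(\lambda_0,0)$. Given $v_j$, take a partition of unity $\chi_k(y)$ on $\{|y|\leq\lambda_0+15\lambda_j\}$, subordinate to balls of radius $\lambda_j$ centred at points $y_k$ of this set, with bounded overlap and scale invariant bounds. Let $(\rho_k,\vartheta_k,Y_k)$ be the coordinates of the point $(\lambda_j,y_k)$. Express $v_j$ in them and put, for $|Y-y_k|\leq10\lambda_j$,
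$$ F_k(Y)=\int v_j(\lambda_j\rho,\ \vartheta,\ Y+\lambda_jY')\,\mathsf K(\rho,|Y'|)\,d\rho\,d\vartheta\,dY' . $$
Here $\mathsf K$ is a fixed smooth probability density supported in $\{1<\rho<2,\ |Y'|<1\}$. Define
$$ v_{j+1}=\sum_k\chi_k\,F_k(Y_k),\qquad M_j=\sup_{\Omega_j}|\nabla v_j|_g,\qquad M_j'=\lambda_j\max_k\sup|D^2F_k| . $$

We have $|DF_k|\leq(1+CE)M_j$, and the second and third derivatives of $F_k$ are bounded by $CM_j\lambda_j^{-1}$ and $CM_j\lambda_j^{-2}$. The expressions of $v_j$ in two nearby systems of coordinates agree, after an isometry, up to a uniform error $O(EM_j\lambda_j)$. The averaging commutes with the isometry and is smoothing. Hence $F_k(Y_k)-F_l(Y_l)=O(EM_j\lambda_j)$ in $W^{2,q}$, and
\begin{equation}\label{VJ}
v_{j+1}=F_k(Y_k)+O(EM_j\lambda_j)\quad\mbox{in }W^{2,q},\quad\mbox{on }\Omega_{j+1}\cap\{|y-y_k|<8\lambda_j\}.
\end{equation}
It follows that $M_{j+1}\leq(1+CE)M_j$.

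Let $\tilde F$ be one of the averages formed from $v_{j+1}$ at the next step. Choose $y_k$ within $\lambda_j$ of its centre. Only values of $v_{j+1}$ on the region in \eqref{VJ} enter into $\tilde F$. Thus, up to an error $O(EM_j\lambda_j)$ in $C^2$, the function $\tilde F$ is a mollification of $F_k$ composed with a rigid motion. Mollification does not increase the supremum of the Hessian, and the scale has been halved. So
$$ M'_{j+1}\leq\tfrac12M'_j+CEM_j . $$
Since $M_0=1+O(E)$ and $M_0'=O(E)$, we get $M_j\leq C$ and $M_j'\leq CE$ for all $j\leq2/E$.

By \eqref{VJ}, each $v_j$ is therefore locally an affine function of $Y_x$ up to $O(E\lambda_j)$ in $W^{2,q}$. The mollification preserves affine functions, so $v_{j+1}-v_j=O(E\lambda_j)$ in $W^{2,q}$ where both are defined. We patch the $v_j$ with a partition of unity in $\log r$ and call the result $v$. The first two bounds in \eqref{V1} follow. The first of them shows that $|\nabla v|^2$ has oscillation $O(E)$ on each block, which gives the third. Finally, $Y_k=y+o(1)\lambda_j$, and so
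$$ \sup_{\Omega_{j+1}}|v_{j+1}-\omega\cdot y|\leq\sup_{\Omega_j}|v_j-\omega\cdot y|+o(1)\lambda_j . $$
Summing over $j$ shows that $v-\omega\cdot y\to0$ uniformly.

\emph{Step 3: the flux.} In this step all operators and integrals are those of $g$. Put $u=|\nabla v|^2-1$ and $Z=\frac12\nabla u-(\Delta v)\nabla v$. Bochner's formula, which holds weakly for $v\in W^{2,q}$ by approximation, reads
$$ \dv Z=|\nabla^2v|^2-(\Delta v)^2+\Ric(\nabla v,\nabla v). $$
Define
$$ J(t)=\int\psi(\ell-t)\,\chi\,\langle Z,\nabla\ell\rangle,\qquad \Xi_{t,t'}=\int_t^{t'}\psi(\ell-t'')\,dt'' . $$
Then $J(t')-J(t)=\int\Xi_{t,t'}\dv(\chi Z)$. The part of $\{k<\ell<k+1\}$ over the support of $\chi$ has volume $O(e^{-2k})$. By \eqref{V1}, the integral of $|\dv(\chi Z)|$ over it is at most $CE^2+CEe^{-k}+o(E)e^{-ak}$.

Fix $t\geq1$ and $\kappa\in(0,1)$, and let $T=\kappa/E$. Summing over $k$ gives
\begin{equation}\label{J1}
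|J(t')-J(t)|\leq CE(\kappa+e^{-t})+o(E)\qquad\mbox{for }t\leq t'\leq T .
\end{equation}
Next put $\Xi=\Xi_{t,T}$ and integrate by parts:
\begin{align*}
\int_t^TJ(t')\,dt' &=\frac12\int u\,\chi\,\big(\psi(\ell-T)-\psi(\ell-t)\big)|\nabla\ell|^2\\
&\quad-\frac12\int u\,\Xi\,\big(\chi\Delta\ell+\langle\nabla\chi,\nabla\ell\rangle\big)-\int\Xi\,\chi\,(\Delta v)\langle\nabla v,\nabla\ell\rangle .
\end{align*}
By \eqref{ELL} and \eqref{V1}, the term with $\Delta\ell$ is $O(T^2E^2)=O(\kappa^2)$. The terms with $\psi(\ell-t)$, with $\nabla\chi$ and with $\Delta v$ are $O(tE)$, $O(E)$ and $O(TE^2)$, so they tend to zero.

For the remaining term, note that $u$ is bounded and
$$ \psi(\ell-T)|\nabla\ell|^2dV_g=\big(\beta\,\psi(-\log r-T)+o(1)\big)\,d\theta\,d\mu . $$
Even at this depth $g=g_\beta+o(1)$ in the original coordinates. Hence
$$ u\geq(\partial_\omega v)^2-1-o(1)\geq2\,\partial_\omega(v-\omega\cdot y)-o(1). $$
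Move $\partial_\omega$ onto $\chi$ and use $v-\omega\cdot y\to0$. The term is then at least $-o(1)$. We have shown that $\int_t^TJ\geq-C\kappa^2-o(1)$. Together with \eqref{J1} this gives $\liminf J(t)/E\geq-C(\kappa+e^{-t})$. Letting $\kappa\to0$,
\begin{equation}\label{J2}
\liminf J(t)/E\geq-Ce^{-t}.
\end{equation}

\emph{Step 4: the limit.} Along a subsequence, $\nabla_g^2v/E$ converges weakly in $L^q_{loc}$ to a symmetric tensor $S$, with $rS=O(1)$ in $L^q$. Also $\nabla v\to\partial_\omega$ in $W^{1,q}_{loc}$. The form $S(\partial_\omega,\cdot)$ is exact, being the differential of the limit of $u/2E$. In what follows an index $\theta$ stands for $e_\theta$. We have $J(t)/E\to-\beta\langle rS_{\omega r}\rangle_t$, so \eqref{J2} gives $\langle rS_{\omega r}\rangle_t\leq Ce^{-t}$.

Divide the Ricci identity for the third derivatives of $v$ by $E$ and pass to the limit, using the last part of Proposition \ref{BLOWUP}. We get
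$$ W_{a\omega c\omega}=\nabla_aS_{\omega c}-\partial_\omega S_{ac}. $$
A derivative of $S$ in a $y$ direction contributes $O(e^{-t})$ to $\langle r^2W\rangle_t$, since it can be moved onto $\chi$. The mean of $\nabla_\theta S_{\omega\theta}$ over a circle is the mean of $S_{\omega r}/r$. The mean of $\nabla_\theta S_{\omega r}$ is the mean of $-S_{\omega\theta}/r$, which is zero by exactness. Therefore, for every $\omega$ and $j$, as $t\to\infty$,
\begin{equation}\label{SIGNS}
\limsup\,\langle r^2W_{\theta\omega\theta\omega}\rangle_t\leq0,\qquad \langle r^2W_{\theta\omega r\omega}\rangle_t\to0,\qquad \langle r^2W_{j\omega j\omega}\rangle_t\to0 .
\end{equation}
Since $W$ is trace-free,
$$ W_{r\omega r\omega}+W_{\theta\omega\theta\omega}=-\sum_jW_{j\omega j\omega},\qquad \sum_jW_{rjrj}=\sum_jW_{\theta j\theta j}. $$
So the trace of the quadratic form $\omega\mapsto\langle r^2W_{\theta\omega\theta\omega}\rangle_t$ tends to zero. By the first part of \eqref{SIGNS} the form itself tends to zero, and then so does $\langle r^2W_{r\omega r\omega}\rangle_t$. The expression in \eqref{NOLOG} is symmetric in $i,j$, and its quadratic form is $\langle r^2(W_{r\omega r\omega}-W_{\theta\omega\theta\omega}+2\ii W_{\theta\omega r\omega})\rangle_t$. This proves the lemma.
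\end{proof}

\begin{proof}[Proof of Proposition \ref{HOLDER}]
We claim that there are $R\geq1$ and $\epsilon>0$ such that
\begin{equation}\label{DECAY}
e(o)\leq\tfrac12\sup_{Q_R}e+Rf
\end{equation}
whenever $g$ is $\epsilon$-flat on $Q_R$ and $|\Ric(g)|\leq fr^{a-2}$ on $S^1\times Q_R$. If not, take counterexamples with $R=i$ and $\epsilon=1/i$. They satisfy the hypotheses of Proposition \ref{BLOWUP} and Lemma \ref{FLUX}. For the limit $L$ the function $d$ is bounded, so \eqref{GROWTH} holds, and so does \eqref{NOLOG}. Proposition \ref{LIOUVILLE} gives $L=\Lie_Xg_\beta+P_\tau$, a contradiction.

For $|y_0|\leq1/16$ and $\lambda\leq1/16$, let $\mathcal E(\lambda)$ be the supremum of $e$ on $\{r\leq\lambda,\ |y-y_0|\leq\lambda\}$. Applying \eqref{DECAY} to the metrics $g_x$ gives
$$ \mathcal E\big(\lambda/(R+1)\big)\leq\tfrac12\mathcal E(\lambda)+C\lambda^a . $$
Choose $0<\alpha<\min(a,1)$ with $(R+1)^\alpha<2$. Iteration gives $\mathcal E(\lambda)\leq C\lambda^\alpha$, uniformly in $y_0$.
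\end{proof}

\subsection{Weighted $L^2$ estimate}
From now on $D=\lfloor\beta\rfloor$ and $p=2$. We write $e$ for the corresponding excess and $e_0$ for the excess of the previous subsection. Let $\hat\beta(x)$ and $\hat\beta_0(x)$ be the values of $\beta+c$ for the two best models of $g_x$ on $U_1$. A flat cone is also a model for the larger $D$, so \eqref{BEST} and Lemma \ref{COMPARE} give
\begin{equation}\label{EE0}
e\leq Ce_0,\qquad|\hat\beta-\hat\beta_0|\leq Ce_0 .
\end{equation}

\begin{proposition}\label{WEIGHTED}
Given $a>0$ there are $\epsilon>0$ and $r_0>0$ with the following property. If $g$ is $\epsilon$-flat on $Q_{1/8}$, and on $S^1\times Q_{1/8}$ the function $r^{2-a}|\Ric(g)|$ is bounded and $\Ric(g)\in L^2$, then
\begin{equation}\label{MAIN}
\int_{Q_{r_0}}\frac{e^2}{r^2}\,d\mu<\infty .
\end{equation}
\end{proposition}

Let $\alpha$ be given by Proposition \ref{HOLDER}. Since $D+1>\beta$, we can choose $b>1$ in \eqref{BRANGE}. Put $w=r^{-\alpha/2}w_0$ for $r\leq1$ and $w=r^{-2b}w_0$ for $r\geq1$.

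\begin{lemma}\label{STEP}
For every $\delta>0$ there are $R$ and $\epsilon$ such that, if $g$ is $\epsilon$-flat on $B_R$, then
$$ e(o)^2\leq\delta\int_{B_R}e^2w\,d\mu+R\int_{U_R}|\Ric(g)|^2 . $$
\end{lemma}

\begin{proof}
Otherwise take counterexamples with $R=i$ and $\epsilon=1/i$, and let $L$ be the limit given by Proposition \ref{BLOWUP}. By Fatou's lemma $\int_\HH d^2w\,d\mu<\infty$. So \eqref{GROWTH} holds and its left side tends to zero with $\lambda$. Proposition \ref{LIOUVILLE} gives a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{WEIGHTED}]
For $x=(r,y)$ and $x'=(r',y')$ define
$$ k(x,x')=r^{-m}w(A_x^{-1}x')=\min\left\{\left(\frac{r}{r'}\right)^{\alpha/2},\left(\frac r{r'}\right)^{2b}\right\}(r+r')^{-m}\left(1+\frac{|y-y'|}{r+r'}\right)^{-m-3}. $$
For $r_0<1/32$ and $\lambda>0$ define
$$ \Theta(x)=r^{-\alpha}\left(1+\frac{(2r_0-|y|)_+}{r+\lambda}\right)^{2-\alpha}. $$
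The function $(2r_0-|y|)_+$ is $1$-Lipschitz. Treating the cases $r\geq r'$ and $r<r'$ separately, we find
$$ \frac{\Theta(x)}{\Theta(x')}\leq C\max\left\{\left(\frac{r'}r\right)^{\alpha},\left(\frac{r'}r\right)^2\right\}\left(1+\frac{|y-y'|}{r+r'}\right)^2 . $$
Integrate first in $y$. Because $\alpha>0$ and $b>1$,
\begin{equation}\label{SCHUR}
\int_\HH\Theta(x)k(x,x')\,d\mu(x)\leq C\,\Theta(x')\int_0^\infty\min\left\{\left(\frac{r'}r\right)^{\alpha/2},\left(\frac{r'}r\right)^{2-2b}\right\}\frac{dr}r= C_1\Theta(x'),
\end{equation}
where $C_1$ does not depend on $r_0$ or $\lambda$.

Take $\delta=1/(2C_1)$, and let $R$ and $\epsilon$ be given by Lemma \ref{STEP}. Decrease $\epsilon$ so that Proposition \ref{HOLDER} applies. Choose $r_0$ so that $B_R(x)\subset Q_{1/16}$ for all $x\in Q_{2r_0}$. For these $x$, Lemma \ref{STEP} applied to $g_x$ reads
$$ e(x)^2\leq\delta\int_{Q_{1/16}}e(x')^2k(x,x')\,d\mu(x')+R\,r_x^{2-m}\int_{U_R(x)}|\Ric(g)|^2 . $$
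Multiply by $\Theta$ and integrate over $Q_{2r_0}$. We have $\Theta\leq Cr^{-2}$ there, and $r^{-m}d\mu$ is the hyperbolic volume. So \eqref{SCHUR} and Fubini's theorem give
$$ \int_{Q_{2r_0}}e^2\Theta\,d\mu\leq\frac12\int_{Q_{1/16}}e^2\Theta\,d\mu+C_R\int_{S^1\times Q_{1/16}}|\Ric(g)|^2 . $$

By Proposition \ref{HOLDER} and \eqref{EE0}, $e\leq Cr^\alpha$. For fixed $\lambda$ we have $\Theta\leq C_\lambda r^{-\alpha}$, so all these integrals are finite. Outside $Q_{2r_0}$ we have $\Theta\leq4r^{-\alpha}$, so that part of the right side is bounded independently of $\lambda$. Absorb the rest into the left side and let $\lambda\to0$. On $Q_{r_0}$ the limit of $\Theta$ is at least $r_0^{2-\alpha}r^{-2}$, and \eqref{MAIN} follows by monotone convergence.
\end{proof}

\begin{proposition}\label{CONSTANT}
Under the hypotheses of Proposition \ref{WEIGHTED} there is a constant $\beta_*$, with $|\beta_*-\beta|\leq C\epsilon$, such that $|\hat\beta_0-\beta_*|\leq C_gr^\alpha$ on $Q_{r_0}$.
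\end{proposition}

\begin{proof}
If $x'\in B_{1/2}(x)$, then Lemma \ref{COMPARE} on $U_{1/2}(x)$ gives
\begin{equation}\label{NEIGH}
|\hat\beta(x)-\hat\beta(x')|\leq C\left(e(x)+e(x')\right).
\end{equation}
As $e\leq C_gr^\alpha$, the functions $\hat\beta(r,\cdot)$ converge uniformly, at the rate $r^\alpha$, to a continuous function $\beta_*(y)$. By \eqref{EE0} the same holds for $\hat\beta_0$.

Let $\chi\in C_c^\infty(\{|y|<r_0\})$ and let $\omega$ be a unit vector. For small $r$, a change of variables and \eqref{NEIGH} give
$$ \left|\int\hat\beta(r,y)\,\frac{\chi(y+r\omega/4)-\chi(y)}{r/4}\,dy\right|\leq\frac{C_\chi}r\left(\int_{|y|<r_0}e(r,y)^2dy\right)^{1/2}. $$
The measure $dr/r$ has infinite mass near $0$. So by \eqref{MAIN} the right side tends to zero along some sequence $r\to0$. The left side tends to $|\int\beta_*\,\partial_\omega\chi|$. Hence $\beta_*$ has zero distributional gradient and is constant.
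\end{proof}

\subsection{Proof of Theorem \ref{thm}}\label{PFTHM}

\begin{proof}
We return to the angle function $\beta(\cdot)$ on $\Sigma$. Let $\pt$ be a point at which it is not an integer, and use the previous sections with the number $\beta(\pt)$. Take a chart \eqref{DEF} at $\pt$ with a sufficiently small error. By \eqref{PW}, after a dilation the hypotheses of Lemma \ref{COORD} hold. In the coordinates of that lemma Proposition \ref{CONSTANT} applies. It gives a constant $\beta_*$, which is not an integer if $\epsilon$ is small. We claim that $\beta(\pt')=\beta_*$ for every point $\pt'=(0,y')$ of $\Sigma$ with $|y'|<r_0$.

Let $x_k=(r_k,y')$ with $r_k\to0$. The best flat model for $g_{x_k}$ is the pull-back of $g_{\hat\beta_0(x_k)}$ by a map which is $C^1$-close to the identity. Invert this map on $U_{1/2}$. By Propositions \ref{HOLDER} and \ref{CONSTANT} we obtain $C^1$ embeddings $\iota_k:U_{1/2}\to M\setminus\Sigma$ with $r_k^{-2}\iota_k^*g\to g_{\beta_*}$ uniformly. The distances from their images to $\Sigma$ and to $\pt'$ are comparable to $r_k$, and they take the circle factor to a meridian of $\Sigma$.

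Now take charts \eqref{DEF} at $\pt'$ with errors tending to zero, and let $r_k$ decrease so quickly that the image of $\iota_k$ lies well inside the $k$-th chart. Compose $\iota_k$ with that chart and dilate by $1/r_k$. We get embeddings $T_k$ of $U_{1/2}$ into a fixed compact subset of $N$, of degree $\pm1$ on the circle factor, with $T_k^*g_{\beta(\pt')}\to g_{\beta_*}$ uniformly. On small balls of a fixed size they are $(1+o(1))$-bi-Lipschitz. A subsequence therefore converges to a local isometry
$$ T:(U_{1/2},g_{\beta_*})\to(N,g_{\beta(\pt')}) $$
of degree $\pm1$ on the circle factor.

Under the developing maps $T$ becomes a rigid motion of $\R^n$ which conjugates the two holonomy groups. The first is generated by a non-trivial rotation about the axis $\{r=0\}$, so the motion preserves the axis. Hence $T$ maps the circle $\{r=1,\ y=0\}$ onto a circle $\{r=1,\ y=\mathrm{const}\}$, by a local isometry of degree $\pm1$. The two circles have lengths $2\pi\beta_*$ and $2\pi\beta(\pt')$, and the claim follows.

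We have shown that $\beta(\cdot)$ is constant near every point where it is not an integer. If it takes a non-integer value, the corresponding level set is open and closed, so it is all of $\Sigma$. Otherwise $\beta(\cdot)$ is continuous and integer valued, and again it is constant.
\end{proof}

\end{document}
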